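\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Validation-based early stopping with patience:\\ oracle inequalities and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard stopping rule of machine learning halts training once the error on a validation sample has not improved for $P$ steps. We determine its statistical performance for kernel gradient descent with random design. For every bounded kernel, the rule satisfies an oracle inequality in which the effective dimension is continued linearly beyond step $P$. For smoothness $r$ and capacity exponent $\gamma$, this gives the rate $(nP^{1-\gamma})^{-2r/(2r+1)}$ until $P$ reaches the optimal iteration number, and we prove a matching lower bound. In particular, stopping at the very first increase is minimax adaptive over the class of all bounded kernels, but in the worst case no fixed patience profits from a small capacity. For power-law learning curves, in contrast, the same rule asymptotically attains the loss of the best iterate, with constant one. For multi-epoch stochastic gradient descent with a convex Lipschitz loss, we obtain the optimal rate up to logarithms.
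\end{abstract}

\section{Introduction}

\subsection{Preliminaries on early stopping}

An iterative learning method is regularised by its number of iterations. A sequential choice of this number should be statistically optimal and should also avoid computing iterates that are later discarded. Three kinds of rules have been considered for this purpose.

Rules of the first kind are based on local complexities of the kernel, see Raskutti, Wainwright and Yu \cite{RWY}. They do not use the labels and hence cannot adapt to the regression function.

Rules of the second kind monitor residuals. Blanchard, Hoffmann and Rei\ss\ \cite{BHRa,BHRb} show that the discrepancy principle adapts over a limited range of smoothness. Stankewitz \cite{Sta} enlarges this range by smoothing the residuals with a power $\alpha$ of the operator. He also shows that too much smoothing causes the suboptimal rates found by Blanchard and Math\'e \cite{BM}. Smoothed residuals are used in kernel learning by Celisse and Wahl \cite{CW} and by Nguyen and M\"ucke \cite{NM}, who obtain adaptation over all smoothness levels of the well-specified case. These rules require the noise level, and their smoothed versions also require spectral information.

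Practitioners mostly use a third rule. They set aside a validation sample, halt when its error has not improved for $P$ steps, and return the best iterate seen so far \cite{Pre,GBC}. The number $P$ is called the \emph{patience}. The rule needs neither the noise level nor the spectrum. The introduction of \cite{Sta} singles it out as a rule without a proper theory, and our aim is to supply one.

The classical analysis of hold-out, as in Caponnetto and Yao \cite{CY}, does not apply here. It concerns the \emph{global} minimiser of the validation error and so presupposes the whole path. The sequential rule returns a \emph{local} minimiser, and already in linear models there can be many of those \cite{BC,HY}. Early work treats finite-dimensional models \cite{BC,Dod,Ama}. Flynn et al.\ \cite{Fly} bound the running time of validation-based stopping in nonconvex optimisation. Closest to our question are Ohn et al.\ \cite{Ohn}, who climb a ladder of nested models until a criterion increases. Their benchmark is the first model after which the risk ceases to fall by a fixed factor. This is the best model for steeply U-shaped risk curves, but single gradient steps typically change the risk by a factor close to one. To our knowledge, neither an oracle inequality against the optimal iteration number nor the dependence of the risk on the patience has been established.

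\subsection{Model and problem formulation}

Let $(X,Y)$ take values in $\mathcal H\times\mathbb R$, where $\mathcal H$ is a separable Hilbert space, and assume
\begin{equation}\label{eq:bounded}
\|X\|\le1,\qquad |Y|\le1,\qquad \Var(Y\mid X)\le\sigma^2\le1 .
\end{equation}
Taking for $X$ a feature vector covers learning with any bounded kernel. We write $f_w=\la w,\cdot\ra$ and $f^*(X)=\E(Y\mid X)$. The loss of a function $f$ is $\cE(f)=\|f-f^*\|_{L^2}^2$, where $L^2$ refers to the law of $X$.

We observe a training sample of $n$ copies of $(X,Y)$ and a validation sample of $m$ copies, all independent, where $qn\le m\le n$ for a fixed $q>0$. Put $\Sigma=\E\,X\otimes X$ and $z=\E\,YX$. Empirical versions carry a hat for the training sample and a tilde for the validation sample. In particular, $\wh L(w)$ and $\wt L(w)$ are the two averages of $(Y-f_w(X))^2$. With $\wh g(w)=\wh z-\wh\Sigma w$ and $\wt g(w)=\wt z-\wt\Sigma w$, gradient descent reads
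\begin{equation}
w_0=0,\qquad w_{k+1}=w_k+g_k,\qquad g_k=\wh g(w_k)=(I-\wh\Sigma)^k\wh z .
\end{equation}
Smaller step sizes are obtained by rescaling $X$. We allow at most $n$ steps. The rule with patience $P\ge1$ selects
\begin{equation}\label{eq:tau}
\tau=\min\bigl\{k\le n:\ \wt L(w_k)\le\wt L(w_j)\text{ for all }0\le j\le(k+P)\wedge n\bigr\}
\end{equation}
and halts after at most $\tau+P$ steps. As usual for hold-out, the final predictions are clipped: $\wh f=[f_{w_\tau}]_1$, where $[a]_b=\max(-b,\min(a,b))$.

We ask how good $\wh f$ is, what patience buys, and when the rule stops. All three questions have sharp answers, and no assumption on the shape of the risk curve is needed for the oracle inequality.

Section \ref{sec:main} states the main results and Section \ref{sec:deriv} derives them. Section \ref{sec:lower} contains the matching lower bounds. The choice of $P$ is discussed in Section \ref{sec:disc}. Technical proofs are in the appendix.

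\section{Framework for the analysis and main results}\label{sec:main}

\subsection{Structural assumptions}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the positive eigenvalues of $\Sigma$, with orthonormal eigenvectors $e_i$. The functions $\phi_i=\lambda_i^{-1/2}f_{e_i}$ are orthonormal in $L^2$. With $\theta_i=\la f^*,\phi_i\ra_{L^2}$ we have $z=\sum_i\lambda_i^{1/2}\theta_ie_i$. For $\varphi_k(x)=\sum_{j<k}(1-x)^j$, the iterates are $w_k=\varphi_k(\wh\Sigma)\wh z$, and their population version is $\bar w_k=\varphi_k(\Sigma)z$. The squared bias
\[
B_k^2=\cE(f_{\bar w_k})=B_\infty^2+\sum_i(1-\lambda_i)^{2k}\theta_i^2
\]
is decreasing and convex in $k$. We also use
\[
\beta_k=B_k^2-B_{k+1}^2,\qquad S_t=1+\sum_{k=0}^tB_k^2,\qquad \cN(t)=\sum_i\frac{\lambda_i}{\lambda_i+1/t}.
\]
The effective dimension $\cN(t)$ is increasing, while $\cN(t)/t$ is decreasing and at most one.

Rates are stated under the smoothness condition
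\begin{equation}\label{eq:SC}\tag{SC}
B_k\le R(k+1)^{-r}\qquad\text{for all }k\ge0,
\end{equation}
where $r,R>0$. It follows from the source condition $B_\infty=0$, $\sum_i\lambda_i^{-2r}\theta_i^2<\infty$, in which $r=1/2$ is the well-specified case. Some results assume polynomial spectral decay,
\begin{equation}\label{eq:PSD}\tag{PSD}
C_\Sigma^{-1}i^{-1/\gamma}\le\lambda_i\le C_\Sigma i^{-1/\gamma}\qquad\text{for all }i\ge1,
\end{equation}
with $\gamma\in(0,1)$. Then $\cN(t)\asymp t^\gamma$. Bias and variance balance at
\[
t^*=n^{1/(2r+\gamma)},
\]
which yields the familiar minimax rate $n^{-2r/(2r+\gamma)}$, see \cite{CDV,BMu}.

Throughout, $\ell=\log n$ and $\delta=\sqrt{\ell/n}$. Constants $c,C$ and those hidden in $\lesssim,\gtrsim,\asymp$ depend only on $q$ and, where smoothness or capacity conditions are assumed, on their parameters. They do not depend on $n$ or $P$ unless we say so. We take $n\ge n_0$, with $n_0$ subject to the same convention.

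\subsection{Validation as smoothed residual stopping}

The squared gradient norm $\|g_k\|^2$ is the smoothed residual of \cite{Sta} with $\alpha=1$. The validation error changes according to
\begin{equation}\label{eq:diff}
\wt L(w)-\wt L(w')=\la\wt g(w)+\wt g(w'),w'-w\ra ,
\end{equation}
and the same identity holds with hats. If step $k$ brings no improvement, then $2\la\wt g(w_k),g_k\ra\le\|g_k\|^2$, and therefore
\[
\|g_k\|\le2\,\|\wh g(w_k)-\wt g(w_k)\| .
\]
So the rule cannot stop before the smoothed residual has reached the level of the sampling error. In effect, the two samples calibrate the critical value themselves. Since the training error is convex in $k$, a small gain at one step limits the gains of all later steps. This replaces any assumption on the shape of the validation curve.

The same picture predicts a limitation. Our exponent $\gamma$ equals $1/(2p)$ in the notation of \cite{Sta}. Hence $\gamma<1$ places $\alpha=1$ in the oversmoothing regime $\alpha p>1/2$. Patience counteracts this, because it replaces the plain norm by the weaker one induced by $(I+P\Sigma)^{-1}$ when the sampling error is measured.

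\subsection{Main results}

Define the effective dimension at patience $P$ by
\[
\cN_P(t)=\begin{cases}\cN(t),&t\le P,\\ \cN(P)\,t/P,&t>P.\end{cases}
\]
It satisfies $\cN(t)\le\cN_P(t)\le t$.

\begin{thm}[Oracle inequality]\label{thm:oracle}
Assume only \eqref{eq:bounded}. For every $P\ge1$,
\[
\E\,\cE(\wh f)\lesssim\min_{1\le t\le n/\ell^2}\Big\{B_t^2+\frac{\sigma^2\cN_P(t)}n+\frac{\ell^2S_t}n\Big\}.
\]
\end{thm}

With $\cN$ in place of $\cN_P$, the first two terms are the usual bias-variance bound for the $t$-th iterate. The last term is of lower order in the following rates.

\begin{cor}[Adaptive rates]\label{cor:rates}
If $B_\infty=0$, then $\E\,\cE(\wh f)\to0$ for every choice of $P$. If \eqref{eq:SC} holds and $\cN(t)\lesssim t^\gamma$ for some $\gamma\in(0,1]$ with $2r+\gamma>1$, then
\[
\E\,\cE(\wh f)\lesssim\cR_n(P):=\big(n\,(P\wedge t^*)^{1-\gamma}\big)^{-2r/(2r+1)} .
\]
\end{cor}

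The value $\gamma=1$ is always admissible. Thus $P=1$ attains $n^{-2r/(2r+1)}$ for all kernels and all $r>0$ simultaneously, with no logarithmic loss. No estimator does better over this class. This is Assouad's bound for $X$ uniform on $d\asymp n^{1/(2r+1)}$ orthonormal vectors and $f^*$ with values $\pm cd^{-r}$. Section \ref{sec:lower} shows that $\cR_n(P)$ is the exact worst-case rate under \eqref{eq:PSD}. The rule is then minimax if and only if $P\gtrsim t^*$.

The worst case is caused by plateaus of the bias. In their absence no patience is needed. Let $T_n=\lfloor n/\ell^6\rfloor$.

\begin{thm}[Full adaptation, cost and exactness]\label{thm:exact}
\
\begin{enumerate}[label=(\roman*)]
\item Let $1\le t\le T_n$ and $\rho\ge1$, and suppose that $B_k^2\le\rho(k+1)\beta_k$ for all $k<t$. Then, for every kernel and every $P\ge1$,
\[
\E\,\cE(\wh f)\lesssim B_t^2+\rho\,\frac{\cN(t)+\ell^5S_t}n .
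\]
\item Assume \eqref{eq:SC} and \eqref{eq:PSD} with $2r+\gamma>1$. Let $\Var(Y\mid X)=\sigma^2>0$ and $P\le T_n/2$. Then $\PP(\tau\le Ct^*)\ge1-1/n$, where $C$ and $n_0$ also depend on $\sigma$.
\item In the setting of (ii), fix the distribution and suppose that $i^{1/\gamma}\lambda_i$ and $k^{2r}B_k^2$ have positive limits. Then there is a deterministic $k^*\asymp t^*$ such that, in probability,
\[
\frac\tau{k^*}\to1\qquad\text{and}\qquad\frac{\cE(f_{w_\tau})}{\min_{k<T_n}\cE(f_{w_k})}\to1 .
\]
\end{enumerate}
\end{thm}

Clipping can only lower the loss. Hence for power laws the rule with $P=1$ matches both the loss and the number of steps of the best iterate, each with constant one.

\begin{rem}[Plateaus are exceptional]
The condition in (i) holds with bounded $\rho$ whenever $B_k\asymp(k+1)^{-r}$. Indeed, then $B^2_{M(k+1)}\le B_k^2/2$ for a fixed integer $M$, and convexity gives $B_k^2\le2M(k+1)\beta_k$. Under \eqref{eq:PSD}, take any coefficients obeying \eqref{eq:SC} and add independent random signs times $ci^{-r/\gamma-1/2}$, with $c>0$ arbitrarily small. Asymptotically at least half of the new coefficients have modulus at least $ci^{-r/\gamma-1/2}$, so $B_k\asymp(k+1)^{-r}$ almost surely. The condition is akin to the polished tail condition of \cite{SVZ}.
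\end{rem}

The last result leaves the quadratic loss and the full gradient. Let $\psi(y,a)$ be convex and $1$-Lipschitz in $a$, with right derivative $\psi'$ and $\E|\psi(Y,0)|<\infty$. Suppose that
\begin{equation}\label{eq:clip}
\psi(y,[a]_b)\le\psi(y,a)+1/n
\end{equation}
for all $a$ and all labels $y$. The hinge, absolute and quantile losses satisfy this with $b=1$, and the logistic loss with $b=\log n$. Write $L(f)=\E\,\psi(Y,f(X))$, and now let $\wh L,\wt L$ denote its empirical versions. Stochastic gradient descent is
\begin{equation}\label{eq:sgd}
x_0=0,\qquad x_{i+1}=x_i-h\,\psi'\big(Y_{I_i},\la x_i,X_{I_i}\ra\big)X_{I_i},\qquad h=(n\ell)^{-1/2},
\end{equation}
with independent indices $I_i$ uniform on $\{1,\dots,n\}$. We validate once per epoch. That is, we apply \eqref{eq:tau} to $w_k=x_{kn}$ and return $\wh f=[f_{w_\tau}]_b$. \emph{Doubling patience} means that $P$ is replaced by $k+1$ in \eqref{eq:tau}.

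\begin{thm}[Stochastic gradient descent]\label{thm:sgd}
Let $1\le R\le n$ and $\|u\|\le R$. With probability at least $1-1/n$,
\[
L(\wh f)-L(f_u)\lesssim\sqrt{\frac{\log n}n}\cdot
\begin{cases}b+R\,(1+R/P)^{1/3}&\text{for patience }P,\\ b+R&\text{for doubling patience.}\end{cases}
\]
\end{thm}

For the losses just listed, every patience is therefore universally consistent when the $f_u$ are dense in $L^1$. The order $R/\sqrt n$ cannot be improved for $R\le\sqrt n$, as the hinge loss on $\lfloor R^2\rfloor$ orthonormal vectors shows. Adaptation to $R$ is known for algorithms designed for that purpose, such as \cite{Ora}. Theorem \ref{thm:sgd} obtains it for the ordinary training procedure.

\section{Derivation of the main results}\label{sec:deriv}

\subsection{Fluctuations of the path}

For $s\ge1$, put $\Sigma_s=\Sigma+I/s$ and $|v|_{\pm s}=\|\Sigma_s^{\pm1/2}v\|$. These two norms are dual to each other, and
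\[
\|f_v\|_{L^2}\le|v|_s,\qquad \|v\|\le\sqrt s\,|v|_s,\qquad |v|_{-s}\le\sqrt s\,\|v\| .
\]
Let $\varepsilon_i=Y_i-f^*(X_i)$ and $\bar g_k=z-\Sigma\bar w_k=(I-\Sigma)^kz$. Define the centred vectors
\[
\xi=\frac1n\sum_{i=1}^n\varepsilon_iX_i,\qquad \eta_k=\frac1n\sum_{i=1}^n(f^*-f_{\bar w_k})(X_i)X_i-\bar g_k ,
\]
and let $\wt\xi,\wt\eta_k$ be their validation versions. Then $\E|\xi|_{-s}^2\le\sigma^2\cN(s)/n$ and
\begin{equation}\label{eq:grad}
\wh g(w)=\bar g_k+\xi+\eta_k-\wh\Sigma(w-\bar w_k),
\end{equation}
and likewise with tildes. The following bounds are proved in Appendix \ref{app:main}.

\begin{lem}\label{lem:conc}
Fix $1\le s\le n/\ell^2$, $k\ge0$, $v\in\mathcal H$ and an operator $0\preceq Q\preceq\Sigma_s^{-1}$. For either sample, each of the following holds with probability at least $1-n^{-3}$:
\begin{enumerate}[label=(\alph*)]
\item $\|\Sigma_s^{-1/2}(\wh\Sigma-\Sigma)\Sigma_s^{-1/2}\|\lesssim\delta\sqrt s$;
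\item $\|\eta_k\|^2\lesssim\delta^2B_k^2+\delta^4S_k$;
\item $|\la\xi,v\ra|\lesssim\delta|v|_s$;
\item $|\la\xi,Q\xi\ra-\E\la\xi,Q\xi\ra|\lesssim\delta\sqrt{(\cN(s)+\ell)/n}$.
\end{enumerate}
\end{lem}

Let $\wh\Omega$ be the event that (a) and (b) hold for the training sample and all integers $s,k\le n/\ell^2$. Let $\Omega$ be the event that they hold for both samples. Then $\PP(\Omega^c)\lesssim n^{-2}$. On $\wh\Omega$, we have $\Sigma_s/2\preceq\wh\Sigma+I/s\preceq2\Sigma_s$. For $j\le s$ and $x\in[0,1]$,
\[
(1-x)^j(x+1/s)\le3/(j+1),\qquad \varphi_j(x)(x+1/s)\le2 .
\]
Hence, for $T\in\{\Sigma,\wh\Sigma\}$ and $j\le s\le n/\ell^2$,
\begin{equation}\label{eq:filter}
|(I-T)^jv|_s\lesssim\min\Big\{\frac{|v|_{-s}}{j+1},\frac{\|v\|}{\sqrt{j+1}}\Big\},\qquad|\varphi_j(T)v|_s\lesssim|v|_{-s}.
\end{equation}
Splitting the spectrum at $8\ell/(k+1)$ further shows that
\begin{equation}\label{eq:local}
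\la g,Tg\ra\le\frac{8\ell}{k+1}\|g\|^2+n^{-8}\|v\|^2\qquad\text{for }g=(I-T)^kv .
\end{equation}
We compare the iterates with the population path, as in \cite{YRC}.

\begin{lem}\label{lem:path}
Let $E_s^2=|\xi|_{-s}^2+\ell^2S_s/n$, which increases with $s$. On $\wh\Omega$, we have $|w_k-\bar w_k|_s\lesssim E_s$ for all $k\le s\le n/\ell^2$.
\end{lem}

\begin{proof}
By \eqref{eq:grad}, $w_{k+1}-\bar w_{k+1}=(I-\wh\Sigma)(w_k-\bar w_k)+\xi+\eta_k$. Therefore
\[
w_k-\bar w_k=\varphi_k(\wh\Sigma)\xi+\sum_{j<k}(I-\wh\Sigma)^{k-1-j}\eta_j .
\]
The first term is covered by \eqref{eq:filter}. For the second, \eqref{eq:filter}, Cauchy--Schwarz and $s\delta^2\le1$ give the bound
\begin{equation}\label{eq:etasum}
\Big(\sum_{j<k}\frac{\|\eta_j\|}{\sqrt{k-j}}\Big)^2\lesssim\ell\sum_{j<k}\|\eta_j\|^2\lesssim\ell\delta^2S_s .\qedhere
\end{equation}
\end{proof}

\subsection{The oracle inequality}

Fix an integer $1\le t\le n/\ell^2$. We distinguish whether or not the procedure gets to see $w_t$.

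\begin{prp}[Stopping late]\label{prp:late}
We have
\[
\E\big[\cE(\wh f)\mathbf 1\{\tau+P\ge t\}\big]\lesssim B_t^2+\frac{\sigma^2\cN(t)+\ell^2S_t}n .
\]
\end{prp}

\begin{proof}
This is the usual hold-out argument. Let $\wt\cE(f)$ be the validation average of $(Y-f(X))^2-(Y-f^*(X))^2$. For $|f|\le1$, this variable is bounded by $4$ and has second moment at most $16\,\cE(f)$. By Bernstein's inequality, with probability at least $1-1/n$,
\[
\cE([f_{w_k}]_1)\le2\,\wt\cE([f_{w_k}]_1)+C\ell/n\qquad\text{for all }k\le n .
\]
If $\tau+P\ge t$, then $\wt\cE(\wh f)\le\wt\cE(f_{w_\tau})\le\wt\cE(f_{w_t})$. For any fixed $f$, expanding the square gives $\E|\wt\cE(f)|\le\cE(f)+2\sqrt{\cE(f)/m}\le2\cE(f)+1/m$. Apply this to $f_{w_t}$ conditionally on the training sample. On $\wh\Omega$, Lemma \ref{lem:path} gives $\cE(f_{w_t})\lesssim B_t^2+E_t^2$. The exceptional events contribute $O(1/n)$ because $\cE(\wh f)\le4$.
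\end{proof}

The next proposition is the central step.

\begin{prp}[Stopping early]\label{prp:early}
On $\Omega$, every $k$ with $k+P<t$ and $\wt L(w_k)\le\wt L(w_{k+P})$ satisfies
\[
\cE(f_{w_k})\lesssim B_t^2+E_t^2+\frac tP\,|\xi-\wt\xi|_{-P}^2 .
\]
\end{prp}

\begin{proof}
\emph{Step 1: the training gain controls the distance travelled.} For $j\ge1$, we have $w_{k+j}-w_k=\varphi_j(\wh\Sigma)g_k$. By \eqref{eq:diff},
\[
\wh L(w_k)-\wh L(w_{k+j})=\big\la(I+(I-\wh\Sigma)^j)g_k,\varphi_j(\wh\Sigma)g_k\big\ra\ge\la g_k,\varphi_j(\wh\Sigma)g_k\ra .
\]
Since $\varphi_j(x)^2(x+1/j)\le2\varphi_j(x)$, it follows for $j\le t$ that
\begin{equation}\label{eq:gain}
|w_{k+j}-w_k|_j^2\le4\big(\wh L(w_k)-\wh L(w_{k+j})\big).
\end{equation}
Put $s=k+P$, $d=w_s-w_k$ and $\Delta=\wh L(w_k)-\wh L(w_s)$. The one-step gains $\la g_i,(2I-\wh\Sigma)g_i\ra$ decrease in $i$. Hence $\wh L(w_k)-\wh L(w_t)\le t\Delta/P$. By \eqref{eq:gain} with $j=t-k$, Lemma \ref{lem:path} and the triangle inequality,
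\begin{equation}\label{eq:Bk}
B_k^2\lesssim B_t^2+E_t^2+t\Delta/P .
\end{equation}

\emph{Step 2: a gain that validation misses is small.} We claim that
\begin{equation}\label{eq:Delta}
\Delta/P\lesssim|\xi-\wt\xi|_{-P}^2/P+\delta^2B_k^2+\ell\delta^2E_t^2 .
\end{equation}
As $E_t^2\ge1/n$, we may assume $\Delta\ge n^{-5}$. We first show that
\begin{equation}\label{eq:dnorms}
|d|_P^2\lesssim\Delta,\qquad\|d\|^2\lesssim P\Delta,\qquad s|d|_s^2\lesssim\ell P\Delta .
\end{equation}
The first bound is \eqref{eq:gain}, and it implies the second. If $k<P$, it also implies the third, because $s|d|_s^2\le2P|d|_P^2$. If $k\ge P$, then $s\le2k$. We apply \eqref{eq:local} to $d=(I-\wh\Sigma)^kw_P$, where $\|w_P\|\le P$, and obtain $s|d|_s^2\lesssim\ell\|d\|^2+n^{-5}$. This proves \eqref{eq:dnorms}.

Now $\wt L(w_k)\le\wt L(w_s)$, together with \eqref{eq:diff} and \eqref{eq:grad}, gives
\begin{align*}
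\Delta&\le\sum_{j\in\{k,s\}}\la\wh g(w_j)-\wt g(w_j),d\ra\\
&=\sum_{j\in\{k,s\}}\big\la(\xi-\wt\xi)+(\eta_j-\wt\eta_j)-(\wh\Sigma-\wt\Sigma)(w_j-\bar w_j),d\big\ra .
\end{align*}
We pair the three terms with the three norms in \eqref{eq:dnorms}. Lemma \ref{lem:conc}(a),(b), Lemma \ref{lem:path} and $\delta^2S_t\le E_t^2$ yield
\[
\Delta\lesssim|\xi-\wt\xi|_{-P}\sqrt\Delta+\delta(B_k+E_t)\sqrt{P\Delta}+\delta E_t\sqrt{\ell P\Delta} .
\]
This implies \eqref{eq:Delta}.

\emph{Step 3: conclusion.} Insert \eqref{eq:Delta} into \eqref{eq:Bk}. Since $t\delta^2\le1/\ell$, the term $t\delta^2B_k^2$ can be absorbed in the left side for $n\ge n_0$, and $t\ell\delta^2E_t^2\le E_t^2$. Finally, $\cE(f_{w_k})\lesssim B_k^2+E_t^2$ by Lemma \ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
On $\Omega\cap\{\tau+P<t\}$, Proposition \ref{prp:early} applies to $k=\tau$, and $\cE(\wh f)\le\cE(f_{w_\tau})$. Take expectations, use $\E|\xi-\wt\xi|_{-P}^2\le\sigma^2\cN(P)(1/n+1/m)$, and add Proposition \ref{prp:late}. The event $\Omega^c$ contributes $O(n^{-2})$.
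\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
For consistency, take $t=\lceil\sqrt n\rceil$ and use $S_t\le t+2$. For the rate, take $t=\lceil(n(P\wedge t^*)^{1-\gamma})^{1/(2r+1)}\rceil$. This lies between $P\wedge t^*$ and $\lceil t^*\rceil\le n/\ell^2$. The terms $B_t^2$, $\cN_P(t)/n$ and $t^\gamma/n$ are all $\lesssim\cR_n(P)$. Moreover, \eqref{eq:SC} gives
\begin{equation}\label{eq:S}
S_s\lesssim\ell\,s^{(1-2r)_+}\qquad\text{for }1\le s\le n .
\end{equation}
Since $(1-2r)_+<\gamma$ and $t\ge n^{1/(2r+1)}$, we get $\ell^2S_t\lesssim t^\gamma$.
\end{proof}

\subsection{The shape of the validation curve}

Let $V_k=\E\la\xi,\Sigma\varphi_k(\Sigma)^2\xi\ra$ be the variance of the linearised iterate. Its increment is
\[
\nu_k=V_{k+1}-V_k=\E\la\xi,Q_k\xi\ra,\qquad Q_k=\Sigma(\varphi_k+\varphi_{k+1})(\Sigma)(I-\Sigma)^k .
\]
For $s=k+1$ we have $\Sigma\varphi_k(\Sigma)^2\preceq2\Sigma_s^{-1}$ and $0\preceq sQ_k\preceq4\Sigma_s^{-1}$. Hence $V_k+s\nu_k\lesssim\cN(s)/n$. Write $D_k=\wt L(w_k)-\wt L(w_{k+1})$. The next result says that the validation curve follows the risk curve at the resolution of single steps. It is proved in Appendix \ref{app:main}.

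\begin{prp}\label{prp:shape}
With probability at least $1-1/n$, for all $k<T_n$ and $s=k+1$,
\begin{align}
s\,|D_k-(\beta_k-\nu_k)|&\lesssim\frac1\ell\Big(s\beta_k+\frac{\cN(s)}n\Big)+\frac{\ell^5S_s}n,\label{eq:slope}\\
|\cE(f_{w_k})-(B_k^2+V_k)|&\lesssim\frac1\ell\Big(B_k^2+\frac{\cN(s)}n\Big)+\frac{\ell^5S_s}n.\label{eq:value}
\end{align}
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We work on the event of Proposition \ref{prp:shape}.

(i) The case $\tau\ge t$ is covered by Proposition \ref{prp:late}. If $k=\tau<t$, then $D_k\le0$, and \eqref{eq:slope} gives $s\beta_k\lesssim(\cN(t)+\ell^5S_t)/n$. Combine this with $B_k^2\le\rho s\beta_k$ and \eqref{eq:value}.

(ii) By convexity, $s\beta_k\le2B^2_{\lfloor k/2\rfloor}\lesssim s^{-2r}$. Put $\vartheta=((1-2r)_++2r)/(\gamma+2r)\in(0,1)$. Then
\[
s^{(1-2r)_+}/n=n^{\vartheta-1}(s^{-2r})^{1-\vartheta}(s^\gamma/n)^\vartheta\le n^{\vartheta-1}(s^{-2r}+s^\gamma/n).
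\]
By \eqref{eq:S}, the right sides of \eqref{eq:slope} and \eqref{eq:value} are therefore
\begin{equation}\label{eq:small}
o(s^{-2r}+s^\gamma/n)\qquad\text{uniformly in }k<T_n .
\end{equation}
For constant noise variance,
\begin{equation}\label{eq:nu}
\nu_k=\frac{\sigma^2}n\sum_i\lambda_i(1-\lambda_i)^k\big(2-(1-\lambda_i)^k-(1-\lambda_i)^{k+1}\big).
\end{equation}
For $k\ge2$, each summand with $\lambda_i\le1/k$ is $\gtrsim k\lambda_i^2$, so $\nu_k\gtrsim\sigma^2k^{\gamma-1}/n$. It follows that $D_k<0$ for $k_1\le k<T_n$, where $k_1=\lceil Ct^*\rceil$ and $C$ is large. Every minimiser of $\wt L(w_k)$ over $k\le T_n$ is then at most $k_1$. It satisfies the condition in \eqref{eq:tau}, because $k_1+P\le T_n$. Hence $\tau\le k_1$.

(iii) Let $k^{2r}B_k^2\to a$. Since $\beta_k$ is decreasing, the monotone density theorem \cite[Theorem 1.7.2]{BGT} gives $k^{2r+1}\beta_k\to2ra$. In particular, all $\beta_k$ are positive. Let $i^{1/\gamma}\lambda_i\to c_*$. The substitution $i=uk^\gamma$ and dominated convergence give
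\[
k^{1-\gamma}\sum_i\lambda_i(1-\lambda_i)^k\to J=\int_0^\infty c_*u^{-1/\gamma}\exp(-c_*u^{-1/\gamma})\,du\in(0,\infty).
\]
By \eqref{eq:nu}, $nk^{1-\gamma}\nu_k\to a'=\sigma^2(2-2^\gamma)J>0$, and so $nk^{-\gamma}V_k\to a'/\gamma$.

Put $k^*=(2ran/a')^{1/(2r+\gamma)}$ and fix $\kappa\in(0,1)$. For large $n$, the ratio $\nu_k/\beta_k$ is bounded away from one from below for $k\le(1-\kappa)k^*$, and from above for $k\ge(1+\kappa)k^*$. By \eqref{eq:small}, we get $D_k>0$ in the first range and $D_k<0$ in the second, up to $T_n$. The first fact excludes $\tau\le(1-\kappa)k^*$. The second gives $\tau\le\lceil(1+\kappa)k^*\rceil$ as in (ii). Thus $\tau/k^*\to1$.

By \eqref{eq:value} and \eqref{eq:small}, $\cE(f_{w_k})=(1+o(1))(B_k^2+V_k)$ uniformly in $k<T_n$. For bounded $k$ this stays bounded away from zero. For $k\to\infty$ it is equivalent to $ak^{-2r}+a'k^\gamma/(\gamma n)$, which is minimal at $k^*$. This proves the second limit.
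\end{proof}

\subsection{Stochastic gradient descent}

Consider the setting of Theorem \ref{thm:sgd}. Although the algorithm never uses the validation sample, it behaves like an inexact proximal method for the validation error. The proof is in Appendix \ref{app:sgd}.

\begin{prp}\label{prp:prox}
Fix $u$ with $\|u\|\le n$ and numbers $\vartheta_{k,j}\in[0,1]$. With probability at least $1-1/(2n)$, for all $0\le k<j\le n$ and $v\in\{u,\ w_k+\vartheta_{k,j}(u-w_k)\}$,
\[
\wt L(w_j)-\wt L(v)\le\delta\Big(\frac{2\|w_k-v\|^2-\frac18\|w_j-v\|^2}{j-k}+Cj\Big).
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:sgd}]
Choose $\vartheta_{k,j}=\min\{1,\sqrt{j(j-k)}/R\}$. Let $k=\tau$ and $j=k+P$, where $P=k+1$ for doubling patience. Put $G=\wt L(w_k)-\wt L(u)$. Hoeffding's inequality for the $n+1$ clipped iterates and \eqref{eq:clip} give
\[
L(\wh f)-L(f_u)\le G+C(b+R)\delta
\]
with probability at least $1-1/(2n)$. It remains to bound $G$, which we may assume to be positive.

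If $j\ge R$, then $\wt L(w_k)\le\wt L(w_{\lceil R\rceil})$. Proposition \ref{prp:prox} for the pair $(0,\lceil R\rceil)$ and $v=u$ gives $G\lesssim R\delta$.

Let $j<R$. With $v=u$, the pair $(0,j)$ gives $G\lesssim\delta R^2/j$. The pair $(0,k)$ and $G>0$ give $\|w_k-u\|\lesssim R$, which is trivial for $k=0$. Now use the pair $(k,j)$ and $\vartheta=\vartheta_{k,j}=\sqrt{jP}/R$. By convexity of $\wt L$,
\[
0\le\wt L(w_j)-\wt L(w_k)\le-\vartheta G+C\delta(\vartheta^2R^2/P+j)=-\vartheta G+2C\delta j .
\]
Hence $G\lesssim\delta R\sqrt{j/P}$. For doubling patience, $j\le2P$ and we are done. In general, multiplying the square of this bound by $G\lesssim\delta R^2/j$ gives $G^3\lesssim\delta^3R^4/P$.
\end{proof}

\section{Constraints in terms of lower bounds}\label{sec:lower}

We return to gradient descent for least squares and fix the law of $X$. Both lower bounds hide the signal in one slowly learned direction. For an eigenvalue $\lambda=\lambda_i$, let
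\begin{equation}\label{eq:hidden}
f^*=\theta\phi_i,\qquad\theta=c_0\lambda^r,\qquad Y\in\{-1,1\}.
\end{equation}
Then $\|z\|^2=\lambda\theta^2$ and $B_k=\theta(1-\lambda)^k$. Condition \eqref{eq:SC} holds for a small $c_0$ that does not depend on $i$. For small $c_0$ we also have $|f^*|\le1/2$, provided that $r\ge1/2$ or that the $\phi_i$ are uniformly bounded. In the first case this follows from $|\phi_i|\le\lambda^{-1/2}$.

\subsection{The exact rate for every patience}

\begin{thm}\label{thm:lower}
Assume \eqref{eq:PSD} and $2r+\gamma>1$. Suppose that $r\ge1/2$ or that the $\phi_i$ are uniformly bounded. There is $c>0$ such that for all $n\ge n_0$ and $1\le P\le ct^*$, some distribution satisfying \eqref{eq:bounded} and \eqref{eq:SC} has
\[
\PP\big(\cE(\wh f)\ge c\,\cR_n(P)\big)\ge1/2 .
\]
\end{thm}

For $P\ge ct^*$, the quantity $\cR_n(P)$ is already of the order of the minimax rate.

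\begin{proof}
Let $K=\max(P,K_0)$ for a large constant $K_0$, and put $s=2K\le n/\ell^2$. Let $d$ be the number of eigenvalues $\lambda_i\ge2/K$. Then $d\asymp\cN(s)\asymp K^\gamma$. In \eqref{eq:hidden}, take the largest eigenvalue with $s\lambda\theta^2\le c_1d/n$, where $c_1\le1$ is small. For large $n$ this is not $\lambda_1$, and consecutive eigenvalues have bounded ratios. Hence, with constants that depend on $c_1$ and $K_0$,
\begin{equation}\label{eq:theta}
\lambda^{2r+1}\asymp\frac{K^{\gamma-1}}n,\qquad\theta^2\asymp\cR_n(P),\qquad\frac{\theta^2}{d/n}\asymp\Big(\frac{t^*}K\Big)^{\frac{2r+\gamma}{2r+1}} .
\end{equation}
We establish three bounds whose constants do not depend on $c_1$ or $K_0$. Each fails on a part of $\Omega$ of probability at most $1/10$.

First, $|z|_{-s}^2\le s\lambda\theta^2\le c_1d/n$, so $\E|\wh z|_{-s}^2\lesssim d/n$. Markov's inequality and \eqref{eq:filter} give
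\begin{equation}\label{eq:lb1}
|w_j|_s^2\lesssim d/n\quad(j\le s),\qquad|g_j|_s^2\lesssim d/(nK^2)\quad(K\le j\le s).
\end{equation}

Second, $\E|\la\wt z-z,v\ra|\le|v|_s/\sqrt m$ for fixed $v$. Condition on a training sample satisfying \eqref{eq:lb1}. By Markov's inequality,
\begin{equation}\label{eq:lb2}
\max_{K\le j\le s}|\la\wt z-z,w_j\ra|\le|\la\wt z-z,w_K\ra|+\sum_{j=K}^{s-1}|\la\wt z-z,g_j\ra|\lesssim\frac{\sqrt d}n .
\end{equation}

Third, let $\mathbf K=(\la X_i,X_j\ra/n)_{i,j}$ and $\mathbf Y=(Y_i)_{i\le n}$. The fitted values of $w_j$ are $(I-(I-\mathbf K)^j)\mathbf Y$. If $\wh\Sigma+I/s\succeq\Sigma_s/2$, then $\mathbf K$ has $d$ eigenvalues that are at least $1/(2K)$. Let $\Pi$ project onto corresponding eigenvectors. Then $\la w_j,\wh\Sigma w_j\ra\ge\|\Pi\mathbf Y\|^2/(9n)$ for $j\ge K$. Given the design, the labels are independent with variances at least $3/4$, so $\E\|\Pi\mathbf Y\|^2\ge3d/4$. A convex $1$-Lipschitz function of independent $[-1,1]$-valued variables has variance at most $4$, see \cite[Theorem 3.17]{BLM}. For large $K_0$, Chebyshev's inequality for $\|\Pi\mathbf Y\|$ therefore gives
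\begin{equation}\label{eq:lb3}
\la w_j,\wh\Sigma w_j\ra\ge d/(36n)\qquad(j\ge K).
\end{equation}

On $\Omega$, the bounds \eqref{eq:lb1}--\eqref{eq:lb3} imply for $K\le j\le s$ that
\begin{align*}
\wt L(w_j)-\wt L(0)&=\la w_j,\wh\Sigma w_j\ra+\la w_j,(\wt\Sigma-\wh\Sigma)w_j\ra-2\la z,w_j\ra-2\la\wt z-z,w_j\ra\\
&\ge\frac dn\Big(\frac1{36}-C\delta\sqrt s-C\sqrt{c_1}-\frac C{\sqrt d}\Big)>0,
\end{align*}
if $c_1$ is small and $K_0,n_0$ are large. A minimiser of $\wt L(w_k)$ over $k\le2K$ is then smaller than $K$, and it satisfies the condition in \eqref{eq:tau}. Hence $\tau<K$, and \eqref{eq:lb1} gives $\|\wh f\|_{L^2}^2\lesssim d/n$. By \eqref{eq:theta}, this is at most $\theta^2/4$ if $c$ is small and $n$ is large. Thus $\cE(\wh f)\ge\theta^2/4$ with probability at least $7/10-\PP(\Omega^c)$.
\end{proof}

\subsection{Oversmoothing for every kernel}

For fixed patience, the loss of rate does not depend on the spectrum at all. It occurs even for the Gaussian kernel.

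\begin{thm}\label{thm:any}
Let $\Sigma$ have infinite rank, let $r\ge1/2$, and fix $P$. Then
\[
\limsup_{n\to\infty}\ n^{2r/(2r+1)}\sup\E\,\cE(\wh f)\in(0,\infty),
\]
where the supremum runs over the conditional laws of $Y$ satisfying \eqref{eq:bounded} and \eqref{eq:SC}.
\end{thm}

\begin{proof}
Finiteness follows from Corollary \ref{cor:rates}. In this proof, constants may depend on $P$ and on the law of $X$. With $y_j=\varphi_j(\wh\Sigma)\sqrt n\,\wh z$,
\[
n\big(\wt L(w_j)-\wt L(0)\big)=\la y_j,\wt\Sigma y_j\ra-2\la\sqrt n\,\wt z,y_j\ra .
\]
This is a continuous function of $(\sqrt n\,\wh z,\sqrt n\,\wt z,\wh\Sigma,\wt\Sigma)$. For $j\ge1$, it is positive at $(e_1,0,\Sigma,\Sigma)$. Hence there is $\kappa>0$ such that $\tau=0$ whenever each argument is within $2\kappa$ of this point.

Take \eqref{eq:hidden} with $i\to\infty$ and $n=\lfloor\kappa^2/(\lambda\theta^2)\rfloor$. Then $\sqrt n\|z\|\le\kappa$ and $\theta^2\asymp n^{-2r/(2r+1)}$. By the law of large numbers, $\wh\Sigma$ and $\wt\Sigma$ converge to $\Sigma$. We can couple $Y$ with a fair sign $Y'$, independent of $X$, so that $\PP(Y\ne Y')\le\theta/2\to0$. The central limit theorem for $Y'X$ then shows that $\sqrt n(\wh z-z)$ and $\sqrt m(\wt z-z)$ converge in law to independent $N(0,\Sigma)$ vectors. The support of $N(0,\Sigma)$ contains $e_1$ and $0$. Therefore $\liminf\PP(\tau=0)>0$ along this sequence. On $\{\tau=0\}$, the loss equals $\theta^2$.
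\end{proof}

\section{Discussion}\label{sec:disc}

Table \ref{tab} summarises the results for least squares.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
&$P$ fixed&$1\ll P\ll t^*$&$P\gtrsim t^*$\\
\hline\\[-2ex]
Worst case under \eqref{eq:SC}&$n^{-\frac{2r}{2r+1}}$&$(nP^{1-\gamma})^{-\frac{2r}{2r+1}}$&$n^{-\frac{2r}{2r+\gamma}}$\\[1ex]
$B_k\asymp(k+1)^{-r}$&$n^{-\frac{2r}{2r+\gamma}}$&$n^{-\frac{2r}{2r+\gamma}}$&$n^{-\frac{2r}{2r+\gamma}}$\\[1ex]
Steps computed&$O(t^*)$&$O(t^*)$&$O(P)$\\
\hline
\end{tabular}
\caption{Rates and cost under the assumptions of Theorems \ref{thm:exact}(ii) and \ref{thm:lower}.}\label{tab}
\end{table}

\subsection{Choosing the patience}

Patience is often motivated as protection against noise in the validation curve. For full gradient descent with a power-law learning curve, this protection is asymptotically unnecessary. What patience does provide is protection against plateaus of the bias.

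Under \eqref{eq:PSD}, suppose that a minimal smoothness $r_{\min}>(1-\gamma)/2$ is known. Then $P\asymp n^{1/(2r_{\min}+\gamma)}$ gives the minimax rate for all $r\ge r_{\min}$. In the setting of Theorem \ref{thm:lower}, no smaller order does so.

Without such information, doubling patience is a natural default. It computes at most $2\tau+1$ steps and is optimal in Theorem \ref{thm:sgd}. It also inherits Theorem \ref{thm:oracle} with $P=1$ and Theorem \ref{thm:exact}, by the same proofs. It does not escape Theorem \ref{thm:any}, whose proof involves only the patience at step zero.

\subsection{Scope of the results}

We have assumed bounded labels and predictors that are linear in the parameter. The latter includes the neural tangent kernel but not networks that learn their features. The logarithmic remainder terms have not been optimised. We do not know whether the factor $(1+R/P)^{1/3}$ in Theorem \ref{thm:sgd} is necessary.

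\section{Appendix}

\subsection{Proof appendix for gradient descent}\label{app:main}

We use three standard inequalities. Each holds with probability at least $1-2e^{-x}$, for $x\ge1$.
\begin{itemize}
\item For i.i.d.\ centred vectors in a Hilbert space with $\|Z_i\|\le U$, we have $\|n^{-1}\sum_iZ_i\|\lesssim\sqrt{x\,\E\|Z_1\|^2/n}+Ux/n$, see \cite{PS}.
\item For i.i.d.\ centred self-adjoint Hilbert--Schmidt operators with $\|Z_i\|\le U$ and $\E Z_i^2\preceq W$, we have $\|n^{-1}\sum_iZ_i\|\lesssim\sqrt{x'\|W\|/n}+Ux'/n$ with $x'=x+\log(\tr W/\|W\|)$, see \cite{Min,Tro}.
\item For independent centred $\varepsilon_i\in[-2,2]$ and a matrix $M$, we have $|\varepsilon^\top M\varepsilon-\E\,\varepsilon^\top M\varepsilon|\lesssim\|M\|_F\sqrt x+\|M\|x$, see \cite{RV}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Take $x=4\ell$. Since $m\asymp n$, it suffices to treat the training sample.

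(a) Let $Z_i=\Sigma_s^{-1/2}(X_i\otimes X_i-\Sigma)\Sigma_s^{-1/2}$. We may take $U=s$ and $W=s\Sigma\Sigma_s^{-1}+s\,e\otimes e$ for a unit vector $e$. Then $s\le\|W\|\le2s$ and $\tr W\le s(s+1)$.

(b) The summands have variance at most $B_k^2$ and norm at most $2(1+\|\bar w_k\|)$. Since $x\varphi_k(x)^2\le\varphi_k(x)\le2\sum_{j<k}(1-x)^{2j}$, we have $\|\bar w_k\|^2\le2S_k$.

(c) The summands have variance at most $|v|_s^2$ and modulus at most $2\sqrt s\,|v|_s$.

(d) Condition on a design satisfying (a). Then $\la\xi,Q\xi\ra=\varepsilon^\top M\varepsilon$ for $M=n^{-2}(\la X_i,QX_j\ra)_{i,j}\succeq0$, and $\|M\|=\|Q^{1/2}\wh\Sigma Q^{1/2}\|/n\le2/n$. The variables $\la X_i,QX_i\ra$ lie in $[0,s]$ and have mean at most $\cN(s)$. The same is true after multiplication by $\Var(Y_i\mid X_i)$. By Bernstein's inequality and $s\ell\le n$, both $\tr M$ and the conditional mean of $\varepsilon^\top M\varepsilon$ are within $C(\sqrt{\cN(s)}+1)/n$ of their expectations. In particular, $\|M\|_F^2\le\|M\|\tr M\lesssim(\cN(s)+1)/n^2$. The third inequality above completes the proof.
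\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:shape}]
Fix $k<T_n$ and $s=k+1$. Put
\[
a^2=\frac{\cN(s)+\ell}n,\qquad\omega^2=\frac{\ell^3}n(S_s+sa^2),\qquad A^2=\ell s\beta_k+a^2 .
\]
We work on $\Omega$ and apply Lemma \ref{lem:conc}(c),(d) a bounded number of times for each $k$. The total failure probability is $O(n^{-2})$. In particular, (d) gives $|\xi|_{-s}+|\wt\xi|_{-s}\lesssim a$. Note that $\delta\le\omega$, and that $|Tv|_{-s}\lesssim|v|_s$ for $T\in\{\wh\Sigma,\wt\Sigma\}$. Let $i=\lfloor k/2\rfloor$. For $i\le j\le s$ we have $sB_j^2\le2S_s$, so (b) gives
\begin{equation}\label{eq:etalate}
|\eta_j|_{-s}+|\wt\eta_j|_{-s}\lesssim\omega .
\end{equation}

\emph{Step 1: linearising the iterates.} Let $v_j=\varphi_j(\Sigma)(z+\xi)$ and $u_j=w_j-v_j$. By \eqref{eq:grad},
\[
u_{j+1}=(I-\wh\Sigma)u_j+\eta_j-\pi_j,\qquad\pi_j=(\wh\Sigma-\Sigma)\varphi_j(\Sigma)\xi .
\]
By (a) and \eqref{eq:filter}, $|\pi_j|_{-s}\lesssim\delta\sqrt s\,a\le\omega/\ell$ for $j\le s$. Solve the recursion from $u_0=0$. Treat the $\eta_j$ by \eqref{eq:etasum}, and the $\pi_j$ by \eqref{eq:filter} and the harmonic sum. This gives
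\begin{equation}\label{eq:u}
|u_j|_s\lesssim\omega\qquad(j\le s).
\end{equation}

\emph{Step 2: linearising the steps.} Let $\dot v_j=v_{j+1}-v_j=\bar g_j+(I-\Sigma)^j\xi$ and $y_j=g_j-\dot v_j=u_{j+1}-u_j$. Then $y_{j+1}=(I-\wh\Sigma)y_j-(\wh\Sigma-\Sigma)\dot v_j$. We start this recursion at $i$. By \eqref{eq:etalate} and \eqref{eq:u}, the vector $y_i=\eta_i-\pi_i-\wh\Sigma u_i$ satisfies $|y_i|_{-s}\lesssim\omega$. For $j\ge i$, \eqref{eq:filter} gives
\[
|\dot v_j|_s\le|\dot v_i|_s\lesssim\frac{|\bar g_{\lfloor i/2\rfloor}|_{-s}+a}s\le\frac{B_{\lfloor i/2\rfloor}+a}s\lesssim\frac{\sqrt{S_s/s}+a}s .
\]
Hence $|(\wh\Sigma-\Sigma)\dot v_j|_{-s}\lesssim\omega/(\ell s)$. Since $k-i+1\ge s/2$, another application of \eqref{eq:filter} yields
\begin{equation}\label{eq:y}
|g_k-\dot v_k|_s\lesssim\omega/s .
\end{equation}

\emph{Step 3: the slope.} Let $p_j=\bar g_j+\wt\xi-\Sigma\varphi_j(\Sigma)\xi$. For $j\in\{k,k+1\}$, the validation version of \eqref{eq:grad} gives
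\[
\wt g(w_j)-p_j=\wt\eta_j-\wt\Sigma u_j-(\wt\Sigma-\Sigma)\varphi_j(\Sigma)\xi,\qquad\text{so}\qquad|\wt g(w_j)-p_j|_{-s}\lesssim\omega .
\]
We have $\beta_k=\la\bar g_k+\bar g_{k+1},\bar g_k\ra\ge\|\bar g_k\|^2\ge\|\bar g_{k+1}\|^2$. Hence $|p_j|_{-s}\lesssim A$. By \eqref{eq:local} and \eqref{eq:filter}, also $|\bar g_k|_s+|\dot v_k|_s\lesssim A/s$. Therefore \eqref{eq:diff} and \eqref{eq:y} give
\[
s\,|D_k-\la p_k+p_{k+1},\dot v_k\ra|\lesssim\omega A+\omega^2 .
\]
Expanding the inner product,
\[
\la p_k+p_{k+1},\dot v_k\ra=\beta_k+\la\xi,b_k\ra+2\la\wt\xi,\dot v_k\ra-\la\xi,Q_k\xi\ra .
\]
Here $b_k=(I-\Sigma)^k(\bar g_k+\bar g_{k+1})-\Sigma(\varphi_k+\varphi_{k+1})(\Sigma)\bar g_k$ is deterministic, and $|b_k|_s\le4|\bar g_k|_s$. By (c), the two middle terms are $O(\delta A/s)$. For the second of them we condition on the training sample. By (d), $\la\xi,Q_k\xi\ra=\nu_k+O(\delta a/s)$. Altogether,
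\[
s\,|D_k-\beta_k+\nu_k|\lesssim\omega A+\omega^2\lesssim A^2/\ell^2+\ell^2\omega^2 .
\]
Since $s\le n/\ell^6$, we have $\ell^2\omega^2\le\ell^5S_s/n+a^2/\ell$. This proves \eqref{eq:slope}.

\emph{Step 4: the value.} We have
\[
\cE(f_{v_k})=B_k^2-2\la\xi,\varphi_k(\Sigma)\bar g_k\ra+\la\xi,\Sigma\varphi_k(\Sigma)^2\xi\ra
\]
and $|\varphi_k(\Sigma)\bar g_k|_s\lesssim|\bar g_k|_{-s}\le B_k$. By (c) and (d), $\cE(f_{v_k})=B_k^2+V_k+O(\delta(B_k+a))$. Together with \eqref{eq:u}, the left side of \eqref{eq:value} is $\lesssim\omega(B_k+a)+\omega^2$. Conclude as in Step 3.
\end{proof}

\subsection{Proof appendix for stochastic gradient descent}\label{app:sgd}

The moving comparator in Step 1 below is due to Zamani and Glineur \cite{ZG}, and its high-probability use to Liu and Zhou \cite{LZ}. Localising uniform convergence around the population path is an idea of Amir, Livni and Srebro \cite{ALS}.

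\begin{proof}[Proof of Proposition \ref{prp:prox}]
Let $\wh G(x)=n^{-1}\sum_i\psi'(Y_i,\la x,X_i\ra)X_i$. This is a subgradient of the $1$-Lipschitz function $\wh L$. Write $x_{i+1}=x_i-h(\wh G(x_i)+\zeta_i)$. Given the data, the $\zeta_i$ are martingale differences of norm at most $2$. For every $p\in\mathcal H$,
\begin{equation}\label{eq:step}
\|x_{i+1}-p\|^2\le\|x_i-p\|^2-2h\big(\wh L(x_i)-\wh L(p)\big)-2h\la\zeta_i,x_i-p\ra+h^2 .
\end{equation}
For predictable vectors $y_i$, Hoeffding's lemma with parameter $1/(8h^2)$ and Markov's inequality show that, with probability at least $1-n^{-7}$,
\begin{equation}\label{eq:mart}
-2h\sum_i\la\zeta_i,y_i\ra\le\sum_i\|y_i\|^2+56h^2\ell .
\end{equation}
We use this $O(n^3)$ times. Recall that $h\ell=\delta$ and $hn=1/\delta$.

In Steps 1 and 2 we consider a stretch of $N\le n^2$ steps, relabelled $x_0,\dots,x_N$, and a point $v$ determined at its start.

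\emph{Step 1: the last iterate.} Let $c_i=1/(N-i)$ for $-1\le i<N$, and $c_N=1$. Define $p_{-1}=v$ and $c_ip_i=c_{i-1}p_{i-1}+(c_i-c_{i-1})x_i$. For $0\le i<N$, the vector $y_i=c_i(x_i-p_i)=c_{i-1}(x_i-p_{i-1})$ satisfies
\[
c_i\|x_i-p_i\|^2=c_{i-1}\|x_i-p_{i-1}\|^2-\|y_i\|^2 .
\]
Multiply \eqref{eq:step} at $p=p_i$ by $c_i$, sum over $i<N$, and use \eqref{eq:mart}. Add the inequality $2h(\wh L(x_N)-\wh L(p_N))\le\|x_N-p_{N-1}\|^2+h^2$, which holds because $p_N=p_{N-1}$. This gives
\[
2h\sum_{i=0}^Nc_i\big(\wh L(x_i)-\wh L(p_i)\big)\le\|x_0-v\|^2/N+Ch^2\ell .
\]
By convexity, $c_i\wh L(p_i)\le c_{-1}\wh L(v)+\sum_{j=0}^i(c_j-c_{j-1})\wh L(x_j)$. Moreover, $(N+1)c_{-1}=1$ and $(N-j+1)(c_j-c_{j-1})=c_j$ for $j<N$. The sum on the left is thus at least $\wh L(x_N)-\wh L(v)$, and
\begin{equation}\label{eq:last}
\wh L(x_N)-\wh L(v)\le\frac{\|x_0-v\|^2}{2hN}+C\delta .
\end{equation}
Starting instead from $x_i$ with $v=x_i$ gives $\wh L(x_N)\le\wh L(x_i)+C\delta$ for all $i\le N$.

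\emph{Step 2: the distance.} Let $d_i=1/(N+i)$. Then $d_i-d_{i+1}\ge d_{i+1}^2$ and $\sum_{i<N}d_{i+1}\le1$. Multiply \eqref{eq:step} at $p=v$ by $d_{i+1}$, sum, and use \eqref{eq:mart} with $y_i=d_{i+1}(x_i-v)$. With the last sentence of Step 1, we obtain
\[
\frac{\|x_N-v\|^2}{4hN}\le\frac{\|x_0-v\|^2}{2hN}+\big(\wh L(v)-\wh L(x_N)\big)_++C\delta .
\]
Add $\wh L(x_N)-\wh L(v)$ to both sides and use \eqref{eq:last}. For the stretch from $w_k$ to $w_j$, where $hN=(j-k)/\delta$, this yields
\begin{equation}\label{eq:proxtrain}
\wh L(w_j)-\wh L(v)\le\delta\,\frac{\|w_k-v\|^2-\frac14\|w_j-v\|^2}{j-k}+C\delta .
\end{equation}

\emph{Step 3: the population path.} Return to the original indices. Let $\bar G(x)=\E\wh G(x)$, $\bar x_0=0$ and $\bar x_{i+1}=\bar x_i-h\bar G(\bar x_i)$. By the vector inequality in Appendix \ref{app:main}, $\|\wh G(\bar x_i)-\bar G(\bar x_i)\|\lesssim\delta$ for all $i\le n^2$, with probability at least $1-n^{-2}$. Put $r_i=x_i-\bar x_i$. Subgradients are monotone, so
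\[
\|r_{i+1}\|^2\le\|r_i\|^2+Ch\delta\|r_i\|-2h\la\zeta_i,r_i\ra+4h^2 .
\]
The weights of Step 2 give $\|r_N\|^2\lesssim(N/n)(1+\max_{i<N}\|r_i\|)$ for all $N\le n^2$. Taking the maximum over $N\le kn$ shows that $\|w_k-\bar x_{kn}\|\lesssim k$.

\emph{Step 4: passing to the validation error.} Let $\Gamma=\wt L-\wh L$. For a fixed centre $\bar x$ and radius $\varrho$, symmetrisation, the contraction principle and the bounded differences inequality \cite{BLM} give
\[
\sup_{\|w-\bar x\|\le\varrho}|\Gamma(w)-\Gamma(\bar x)|\lesssim\varrho\delta
\]
with probability at least $1-n^{-3}$. Apply this to the centres $\bar x_{kn}$ and to the dyadic radii in $[1,n^3]$. All points under consideration have norm at most $n^2$. By Step 3,
\[
|\Gamma(w_j)-\Gamma(v)|\lesssim\delta\big(1+\|w_j-\bar x_{kn}\|+\|v-\bar x_{kn}\|\big)\lesssim\delta\big(j+\|w_j-v\|+\|w_k-v\|\big).
\]
Add this to \eqref{eq:proxtrain}, and apply $Cy\le y^2/(8(j-k))+2C^2j$ to the two norms.
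\end{proof}

\end{document}
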